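\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Residence-Time Distribution and Stochastic Resonance in Driven
Nuclear Fission with Exponential Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fission of a hot nucleus under a time-dependent force is studied for the
inertial Langevin equation with a two-parabola potential. The
residence-time distribution (RTD) is obtained in explicit quadratures, and
the error is proved to be exponentially small in the inverse temperature.
The bound is uniform over weak, slow and fast forces of arbitrary waveform.
It follows that the first peak of the RTD has a maximum in temperature. We
locate this maximum and find that it survives when the force is switched
off. The distance of the RTD from an exponential law does show a resonance
when the phase of the force is random. It occurs at the Kramers rate
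$r_k\simeq\omega\sqrt{3\Delta V/T}$, where $\omega$ is the driving
frequency and $\Delta V$ the barrier height.
\end{abstract}

\section{Introduction}

A hot compound nucleus leaves its potential well through a thermal
fluctuation, so fission is a natural place to look for effects in which
noise and a regular signal act together. Berezovoj, Bolotin, Dzyubak,
Yanovsky and Zhiglo \cite{1} proposed to look there for stochastic
resonance (SR). They integrated a periodically driven Langevin equation
numerically and found that the area $P_1$ under the first peak of the RTD
passes through a maximum as the temperature $T$ varies. Our purpose is to
solve their model analytically, with a controlled error, and to find out in
what sense it has a resonance.

SR is usually explained by the matching of two time scales \cite{2},
\begin{equation}\label{match}
r_k^{-1}=\pi/\omega .
\end{equation}
The area $P_1$ was proposed as a measure of this matching in \cite{3}.
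Choi, Fox and Jung \cite{4} objected that it has a maximum even without a
signal (see also \cite{5}). Later nuclear studies included memory friction
\cite{6}. Simulations of escape-time detectors, with known and unknown
signal phase, showed that the apparent resonance depends on the statistic
used \cite{7}.

The analytical theory of driven escape consists mainly of leading-order
asymptotics. Weak forces are described by the logarithmic susceptibility
\cite{8,9}, slow forces by instantaneous rates \cite{10}, and forces of
finite strength by optimal paths \cite{11}. For overdamped motion these
regimes were joined in \cite{12}, and rigorous results are given in
\cite{13,14}. Rigorous rate prefactors are also known for undriven inertial
motion \cite{15} and for a class of undriven non-Gibbsian diffusions
\cite{16}. The closest work to ours is that of Lehmann, Reimann and
H\"anggi \cite{17}. They treated an inertial particle in a two-parabola
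potential by path integrals and obtained the leading weak-noise rate for a
sinusoidal force of moderate strength and frequency. That regime does not
include (\ref{match}), where $\omega$ is exponentially small.

We obtain the following results.

\qquad{\bf (i)} One formula gives the whole RTD, with a proved error
$e^{-c/T}$, smaller than any power of $T$. It holds uniformly from zero
force up to a force independent of $T$ at all frequencies, for slow forces
of any subthreshold amplitude, and for fast forces. Periodicity is not
needed.

\qquad{\bf (ii)} The maximum of $P_1$ observed in \cite{1} is derived from
the Langevin equation, and (\ref{match}) is replaced by an asymptotically
exact, amplitude-dependent condition.

\qquad{\bf (iii)} For a force of random phase, the statistical
distinguishability of the RTD from exponential decay has a maximum in $T$,
with a different matching condition.

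\section{Langevin Equation}

Following Kramers \cite{18}, the fission coordinate $x$ is treated as a
Brownian particle. We set its mass to unity and measure $x$ from the
junction of the two parabolas:
\begin{equation}\label{lang}
\ddot x+\beta\dot x+V'(x)=f(t)+\xi(t),\qquad
\langle\xi(t)\xi(t')\rangle=2\beta T\delta(t-t'),
\end{equation}
\begin{equation}
V(x)=\begin{cases}\frac12\omega_0^2(x+a)^2,&x\le0,\\[2pt]
\Delta V-\frac12\omega_b^2(x-b)^2,&x\ge0.\end{cases}
\end{equation}
Here $\xi$ is centred Gaussian white noise. Smooth matching gives
$F\equiv\omega_0^2a=\omega_b^2b$ and $\Delta V=F(a+b)/2$. Up to rounding,
the potential of \cite{1} has $\Delta V=8$ MeV, $a+b=0.8$ and
$\omega_0^2=2\omega_b^2$. The particle starts at rest at $x=-a$. The
residence time $\tau$ is the time of first arrival at a scission point
$L>b$. We write
\begin{equation}
\lambda=\sqrt{\omega_b^2+\beta^2/4}-\beta/2,\quad \mu=\lambda+\beta,\quad
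\nu=\frac{\omega_0\lambda}{2\pi\omega_b},\quad r_k=\nu e^{-\Delta V/T},
\end{equation}
so that $\lambda\mu=\omega_b^2$.

A noiseless particle sliding from the barrier top into the well passes
$x=0$ with velocity $-\lambda b$. Call its subsequent motion
$x_\downarrow(r)$. \emph{We assume that $x_\downarrow(r)<0$ for all $r>0$.}
This holds whenever
\begin{equation}\label{fric}
\beta\ge(\omega_0/\pi)\ln(1+\omega_0^2/\omega_b^2),
\end{equation}
which for the potential of \cite{1} means $\beta\ge0.35\,\omega_0$. Indeed,
for $\beta\ge2\omega_0$ the function $x_\downarrow+a$ has at most one
extremum, a minimum. Otherwise the energy bounds the depth of its first
minimum by $\sqrt{a(a+b)}$, and all later maxima are below
$\sqrt{a(a+b)}\,e^{-\pi\beta/2\omega_0}\le a$.

Fix numbers $0<g_-\le1\le g_+<L/b$. A locally bounded force $f$ on the real
line is called \emph{$\epsilon$-admissible} if there is a function $g(t)$
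with values in $[g_-,g_+]$ and $g(0)\ge2/3$ such that
\begin{equation}\label{adm}
|\dot g|,\,|\ddot g|\le\epsilon,\qquad
\Big|\int_t^{t'}[f-F(1-g)]\,dr\Big|\le\epsilon
\quad\mbox{for }|t-t'|\le1 .
\end{equation}
The slow part $F(1-g)$ of the force changes the barrier height to
$g^2\Delta V$. The condition on $g(0)$ prevents an immediate escape when
the force is switched on. Every force with $|f|\le\epsilon$ is admissible,
with $g=1$. So is a harmonic force of amplitude $A$ with
$2A/\omega\le\epsilon$. For a slow subthreshold force one takes $g=1-f/F$.

Let $m$ and $n$ be the bounded solutions of
\begin{equation}\label{mn}
\ddot m+\beta\dot m+\omega_0^2m=f-F,\qquad
\ddot n+\beta\dot n-\omega_b^2n=f-F,
\end{equation}
and put $D=\dot m-\dot n$. For a harmonic force each is a constant plus a
sinusoid. The functions $m+ag$ and $n-bg$ solve (\ref{mn}) with right-hand
side $f-F(1-g)+O(\epsilon)$. The Green functions decay exponentially, so
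integration by parts on unit intervals gives
\begin{equation}\label{mnest}
m=-ag+O(\epsilon),\qquad n=bg+O(\epsilon),\qquad
\dot m,\ \dot n=O(\epsilon).
\end{equation}

The solution is built from two Gaussian processes. Let $Z$ solve the first
equation (\ref{mn}) with $\xi$ added, $Z-m$ being stationary. Then $Z_s$
and $\dot Z_s$ are independent, with variances $T/\omega_0^2$ and $T$. Let
$Y$ solve the second equation with $\xi$ added, starting at time $s$ from
$Y_s=0$, $\dot Y_s=\dot Z_s$. In the spirit of the reactive flux method
\cite{19}, consider the signed double flux
\begin{equation}\label{Jdef}
J(s,t)=\langle\dot Z_s\,\delta(Z_s)\;\dot Y_t\,\delta(Y_t-L)\rangle .
\end{equation}
To evaluate it, put $u=t-s$ and
\begin{equation}
Q=\frac{\mu e^{\lambda u}+\lambda e^{-\mu u}}{\lambda+\mu},\quad
G=\frac{e^{\lambda u}-e^{-\mu u}}{\lambda+\mu},\quad
\Sigma=\frac{Q^2-1}{\omega_b^2},\quad
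\kappa=\frac{Qe^{-\beta u}-\dot G}{Q^2-1}.
\end{equation}
These satisfy $\dot Q=\omega_b^2G$, $\dot G+\beta G=Q$ and
$\dot GQ-G\dot Q=e^{-\beta u}$. The mean of $Y_t$ is $L-\zeta$, where
\begin{equation}
\zeta=L-n(t)+Qn(s)-GD(s).
\end{equation}
Its variance is $T(G^2+2\beta\int_0^uG^2)=T\Sigma$. The covariances of the
pairs $(\dot Z_s,Y_t)$, $(\dot Y_t,Y_t)$ and $(\dot Z_s,\dot Y_t)$ are
$TG$, $TGQ$ and $T\dot G$. Hence, given $Z_s=0$ and $Y_t=L$, the two
velocities have covariance $T\kappa$ and means
\begin{equation}
v_1=\dot m(s)+\frac{G\zeta}{\Sigma},\qquad
v_2=\dot n(t)+\frac G\Sigma\big[Q(L-n(t))+n(s)\big]+\kappa D(s).
\end{equation}
Therefore
\begin{equation}\label{J}
J=(v_1v_2+T\kappa)\,p,\qquad
p(s,t)=\frac{\omega_0}{2\pi T\sqrt\Sigma}
\exp\Big[-\frac{\omega_0^2m(s)^2}{2T}-\frac{\zeta^2}{2T\Sigma}\Big].
\end{equation}
We define
\begin{equation}\label{hk}
h(t)=\int_{-\infty}^tJ(s,t)\,ds,\qquad k(s)=\int_s^\infty J(s,t)\,dt,
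\qquad\Lambda(t)=\int_0^tk(s)\,ds .
\end{equation}
By (\ref{Jdef}), $J$ is the $t$-derivative of
$\langle\dot Z_s\delta(Z_s)\mathbf 1\{Y_t>L\}\rangle$. Letting
$t\to\infty$ in this Gaussian average gives
\begin{equation}\label{k}
k=e^{-\omega_0^2m^2/2T}\Big[\nu e^{-z^2/2}
+\frac{\omega_0\dot m}{2\pi\sqrt T}\int_z^\infty e^{-z'^2/2}dz'\Big],
\qquad z=\frac{\omega_b(n-D/\mu)}{\sqrt T}.
\end{equation}

Our main result is that these expressions solve the nonlinear problem.

\medskip\noindent{\bf Theorem.} {\it There are $\epsilon,c,T_0>0$,
depending only on $V,\beta,L,g_\pm$, such that for every
$\epsilon$-admissible force, all $T\le T_0$, all $t\ge0$ and every Borel
set $I\subset[0,\infty)$,}
\begin{equation}\label{main}
\Big|P(\tau\in I)-\int_Ih(t)e^{-\Lambda(t)}dt\Big|\le e^{-c/T},\qquad
\big|P(\tau>t)-e^{-\Lambda(t)}\big|\le e^{-c/T}.
\end{equation}

Two estimates will be used repeatedly. Since
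$\int_z^\infty e^{-z'^2/2}dz'\le e^{-z^2/2}/z$,
\begin{equation}\label{kest}
k=\nu[1+O(|\dot m|)]e^{-U/T},\quad
U=\tfrac12\omega_0^2m^2+\tfrac12\omega_b^2(n-D/\mu)^2
=g^2\Delta V+O(\epsilon).
\end{equation}
Next, put $d=(L-bg_+)/2$. From (\ref{mnest}) and $G\le Q/\mu$ we have
$\zeta\ge d+Q(bg(s)-C\epsilon)$. As $Q^2\ge\omega_b^2\Sigma$,
\begin{equation}\label{pest}
p\le\frac{C}{T\sqrt\Sigma}
\exp\Big[-\frac{g(s)^2\Delta V-C\epsilon+d^2/2\Sigma}{T}\Big],\qquad
|J|\le C(1+u^{-2})\,p .
\end{equation}

The solution can be compared with known results in three cases.

\qquad{\bf (i)} For $f=0$, $J$ depends only on $t-s$, and (\ref{k}) gives
exactly $h=k=r_k$.

\qquad{\bf (ii)} For $f=A\cos\omega t$, (\ref{mn}) gives
$U=\Delta V-A\,{\rm Re}(\chi e^{i\omega t})+O(A^2)$, with
\begin{equation}
\chi=\frac{(a+b)\lambda\omega_0^2}
{(\lambda-i\omega)(\omega_0^2-\omega^2+i\beta\omega)} .
\end{equation}
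For $A^2\ll T$ the mean rate is asymptotically $r_kI_0(A|\chi|/T)$, the
form known from \cite{9}. At fixed $A$ and $T\to0$, Laplace's method gives
instead a prefactor proportional to $\sqrt T$, as in \cite{11,17}.

\qquad{\bf (iii)} For a harmonic force with $\omega$ exponentially small in
$1/T$, both $h$ and $k$ equal the instantaneous rate
\begin{equation}\label{frozen}
k_0(t)=\nu e^{-g(t)^2\Delta V/T},\qquad g=1-f/F,
\end{equation}
with exponentially small relative error. Indeed, by (\ref{pest}) the range
$u>T^{-3}$ can be dropped from (\ref{hk}). In the remaining range $m,n$ and
their derivatives are within $O(\omega T^{-3})$ of their values for the
constant force $f(t)$, and for that force $h=k=k_0$ exactly.

\section{Residence-Time Distribution}

We now prove the theorem. The idea is that, with exponentially rare
exceptions, an escaping trajectory crosses the junction only once on its
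way out. Such a trajectory consists of two Gaussian pieces, and
(\ref{Jdef}) counts it.

Three standard facts are used.

\qquad{\bf (G)} Suppose a centred Gaussian process on a unit interval has
variance at most $CT$ and increment variance at most $CT|r-r'|$. Then for
small $T$ its modulus exceeds a fixed level $\rho$ somewhere with
probability at most $e^{-c\rho^2/T}$ (the Dudley and Borell inequalities
\cite{20}).

\qquad{\bf (R)} For a $C^1$ Gaussian process with nondegenerate marginals,
the mean number of upcrossings of a level in time $dt$ is $dt$ times the
density at that level times the conditional mean of the positive part of
the velocity. A weight attached to the crossing, such as the indicator that
it is the first one, is inserted in the conditional mean (the Rice and
Durbin formulas \cite{20,21}).

\qquad{\bf (S)} Call $(4\beta)^{-1}\int\dot w^2dt$ the action of $w$. On a
fixed interval, for fixed $\alpha,\eta,\eta'>0$ and small $T$, the function
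$\int\xi\,dt$ is uniformly within $\eta'$ of a function of action at most
$\alpha$, except with probability at most $e^{-(\alpha-\eta)/T}$
(Schilder's theorem \cite{22}).

Put $\ell=\lceil T^{-3}\rceil$. For an integer $j\ge2\ell$ consider the
window $W_j=[j-2\ell,j+1]$, and let $g_*$ be the minimum of $g$ on it. A
quantity is called \emph{negligible} if it is at most
$\exp[-(g_*^2\Delta V+c)/T]$. Constants $c,C$ depend only on
$V,\beta,L,g_\pm$ unless indicated. Small parameters are chosen in the
order $\rho,\eta,\delta,\eta',\epsilon,T_0$.

\medskip\noindent{\bf (i) Moving frame and quiet paths.}
The function $V'(x)-F$ is positively homogeneous. Hence $\tilde x=x/g$ and
$\tilde v=d\tilde x/dt$ obey the undriven equation with an input $w$:
\begin{equation}\label{scaled}
d\tilde v=-[\beta\tilde v+V'(\tilde x)]\,dt+dw,
\end{equation}
\[
g\dot w=\xi+f-F(1-g)-2\dot g\tilde v-(\ddot g+\beta\dot g)\tilde x .
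\]
All phase-space sets below refer to $\tilde X=(\tilde x,\tilde v)$. Write
$O=(-a,0)$, $S=(b,0)$ and $E=\tilde v^2/2+V(\tilde x)$. The initial state
is within $C\epsilon$ of the segment $O'=[-3a/2,-a/g_+]\times\{0\}$, which
contains $O$.

Before $\tau$, $x$ solves the linear well equation with the additional
bounded force $(\omega_0^2+\omega_b^2)\max(x,0)$. So the state is a bounded
term plus a centred Gaussian process of variance $O(T)$. By (G) there is a
ball $\mathcal C$ with the following property. For a start within unit
distance of $O'$ or $S$, the probability of being outside $\mathcal C$
before $\tau$, at some time in a given interval of length $3\ell$, is at
most $\exp(-3g_+^2\Delta V/T)$. While $\tilde X\in\mathcal C$, (\ref{adm})
shows that $w-\int(\xi/g)\,dt$ changes by at most $C\epsilon$ in unit time.

Call a solution of (\ref{scaled}) \emph{$\rho$-quiet} if
$|w(t)-w(t')|\le\rho$ for $|t-t'|\le1$. A finite piece of such a path can
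always be extended by keeping $w$ constant. There are $\rho>0$, a time
$\theta_0$ and a neighbourhood $B$ of $S$ inside $0<\tilde x<L/g_+$ such
that:

\qquad(a) A $\rho$-quiet path starting within $\rho$ of $O'$ stays in
$\tilde x<0$.

\qquad(b) A $\rho$-quiet path starting within $\rho$ of $S$ does one of two
things if it leaves $B$. Either it passes $\tilde x=L/g_-$ within time
$\theta_0$ without meeting $\tilde x=0$. Or it remains in $\tilde x<b$,
meets $\tilde x=0$ exactly once, and is in $\tilde x<0$ from time
$\theta_0$ after the exit onwards.

For (a), free motion from $O'$ has
$|\tilde x+a|\le a\max(1/2,1-1/g_+)<a$. The well equation is linear and
stable, so a quiet path stays within $C\rho$ of this motion. For (b), use
the coordinates $\tilde v+\mu(\tilde x-b)$ and
$\tilde v-\lambda(\tilde x-b)$, whose growth rates are $\lambda$ and
$-\mu$. Let $B$ be a small square in these coordinates. The second
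coordinate remains $O(\rho)$, so the exit occurs within $C\rho$ of a branch
of the unstable manifold. The outer branch runs monotonically to infinity.
By our assumption on $x_\downarrow$, the inner branch crosses $\tilde x=0$
once, transversally, and tends to $O$. Gronwall's inequality over a fixed
time, followed by the argument for (a), proves (b).

By (G), for a start within $\rho$ of $O'$ or $S$,
\begin{equation}\label{quiet}
P(\mbox{the path ceases to be $\rho$-quiet before $\tau$, within time }
3\ell)\le e^{-c_1/T}.
\end{equation}
In particular $P(\tau\le2\ell)\le e^{-c_1/T}$.

\medskip\noindent{\bf (ii) Return to the bottom of the well.}
Let $K$ and $K'$ be the closed balls of radius $\delta\le\rho$ about $O$
and $S$. Without input $\dot E=-\beta\tilde v^2$, so every trajectory tends
to $O$, tends to $S$, or passes $L/g_-$. By compactness there are
$\theta_1,\rho_1$, depending on $\delta$, such that every $\rho_1$-quiet
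path from $\mathcal C$ enters $K\cup K'$ or passes $L/g_-$ within time
$\theta_1$. Surviving in $\mathcal C\setminus(K\cup K')$ for that long thus
has probability at most $e^{-c(\delta)/T}$. By the Markov property we can
fix a multiple $\theta$ of $\theta_1$ such that
\begin{equation}\label{stay}
\mbox{a stay of length $\theta$ in $\mathcal C\setminus(K\cup K')$ during
$W_j$, before $\tau$, is negligible.}
\end{equation}

A path in $K'$ leaves $B$ within time $1/T$ with probability tending to
one. This is because it follows the linear barrier equation in $B$, and the
variance $2\beta T\int_0^{1/T}G^2$ diverges. By (b), a quiet path then
either escapes or stays in $\tilde x<0$, where it must enter $K$. Thus,
from any point of $\mathcal C$, the path enters $K$, escapes or leaves
$\mathcal C$ within time $2/T$ with probability at least $1/2$.

Let $\sigma$ be the first time in $K$ after $j-2\ell$, and let
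$\mathcal A=\{\sigma\le j-\ell,\ \sigma<\tau\}$. Iterating the last
statement $\lfloor\ell T/2\rfloor$ times shows that
\begin{equation}\label{return}
P(\tau>j-\ell,\ \mathcal A\mbox{ fails})\ \mbox{ is negligible.}
\end{equation}

\medskip\noindent{\bf (iii) Repeated crossings.}
Let the path start in $K$ at a given time $\sigma\in W_j$. We show that
escape by time $j+1$ with more than one visit to $x=0$ is negligible. The
argument uses the familiar fact that the optimal fluctuation is the time
reverse of relaxation \cite{22}.

Let $t_2$ be the first entrance time into $K'\cup\{\tilde x\ge b\}$, and
$t_1$ the last time in $K$ before $t_2$. Then $t_2<\tau$. On the event
$t_2\le j+1$ we may assume, by (\ref{stay}), that the path is in
$\mathcal C$ and that $t_2-t_1\le\theta$. For small $\delta$,
\begin{equation}\label{ends}
E(t_1)\le\eta/4,\qquad E(t_2)\ge\Delta V-\eta/2 .
\end{equation}

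The set of functions in (S) is convex and symmetric, and the covariance of
$\int\xi/g$ is dominated by that of $\int\xi/g_*$. Reducing a Gaussian
covariance cannot lower the probability of such a set \cite{23}. So (S)
applies to $\int\xi/g$ at temperature $T/g_*^2$. Cover $W_j$ by $O(\ell)$
intervals of length $\theta+1$. Except with probability
$\exp[-g_*^2(\alpha-\eta)/T]$, the input on $[t_1,t_2]$ is then within
$\eta'$ of a function $\hat w$ of action at most $\alpha$.

Let $(\hat x,\hat v)$ solve (\ref{scaled}) with input $\hat w$, starting
from $\tilde X(t_1)$. It stays within $C(\theta)\eta'$ of the true path.
Its energy satisfies
\[
\frac{d\hat E}{dt}=\hat v\,(\dot{\hat w}-\beta\hat v)
=\frac{\dot{\hat w}^2-(\dot{\hat w}-2\beta\hat v)^2}{4\beta}.
\]
For small $\eta'$ it follows that
\begin{equation}\label{energy}
E(t_2)+\frac1{4\beta}\int_{t_1}^{t_2}(\dot{\hat w}-2\beta\hat v)^2dt
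\le\alpha+\eta/2 .
\end{equation}
With $\alpha=\Delta V-2\eta$ this contradicts (\ref{ends}). Hence
\begin{equation}\label{ascent}
P(t_2\le j+1)\le\exp[-g_*^2(\Delta V-4\eta)/T].
\end{equation}

Now take $\alpha=\Delta V+c_2$, with $c_2=\rho^2/\max(4,32\beta)$ and
$\eta\le c_2/2$. The exceptional probability is negligible. By
(\ref{energy}), $E(t_2)\le\Delta V+2c_2$, so $\tilde X(t_2)$ is within
$\rho$ of $S$. Also the integral in (\ref{energy}) is at most $\rho^2/4$.
The reversed path $(\tilde x,-\tilde v)(t_2-r)$ solves (\ref{scaled}), and
the increments of its input are those of $w-2\beta\tilde x$. By the
Cauchy--Schwarz inequality these are at most
$\rho/2+C(\theta)\eta'\le\rho$ in unit time. The reversed path is therefore
$\rho$-quiet. By (b), there is exactly one visit to $x=0$ during
$[t_1,t_2]$.

A further visit must come before $t_1$ or after $t_2$. In the first case
the path goes from $K$ to $x=0$, returns to $K$, and then ascends. In the
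second it ascends to within $\rho$ of $S$, then meets $x=0$, and still
escapes. By (a) and (b), each case needs both an ascent and a separate
failure of quietness. The strong Markov property bounds each probability by
the product of (\ref{quiet}) and (\ref{ascent}). This is negligible once
$8g_+^2\eta\le c_1$.

\medskip\noindent{\bf (iv) Single crossings.}
Let the path start in $K$ at a given time $\sigma\in[j-2\ell,j-\ell]$. We
show that, uniformly in Borel sets $I\subset(j,j+1]$,
\begin{equation}\label{single}
P(\tau\in I,\ \mbox{one visit to $x=0$})=\int_Ih\,dt+\mbox{negligible}.
\end{equation}

Until the first visit, $x=Z+e$, where $e$ is the free damped oscillation
that matches the initial state. Switch $e$ off smoothly during
$[\sigma+\ell/4,\sigma+\ell/4+1]$. This adds a force that is determined at
time $\sigma$ and has mean size $O(e^{-c\ell})$. By the Cameron--Martin
formula it changes all probabilities by $O(T^{-1/2}e^{-c\ell})$, which is
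negligible. From now on $e$ denotes the truncated oscillation.

Let $s$ be the time of the visit, $t$ the escape time, and $u=t-s$. A
solution of the barrier equation lies in $(0,L)$ after a time $\ell/2$ with
probability $O(T^{-1/2}e^{-\lambda\ell/2})$. So $u>\ell/2$ is negligible on
the left of (\ref{single}). By (\ref{pest}) it is negligible on the right
as well.

For $u\le\ell/2$ we have $e=0$ near $s$. Apply (R) at the level $0$, then
the strong Markov property, and then (R) at the level $L$. The remaining
probability equals
\begin{equation}\label{rice}
\int_Idt\int_{t-\ell/2}^tds\;p(s,t)\,
\big\langle\dot Z_s\dot Y_t\,\mathbf 1_{\mathcal G}
\,\big|\,Z_s=0,\ Y_t=L\big\rangle ,
\end{equation}
where $\mathcal G$ is the event that $Z+e<0$ on $[\sigma,s)$ and $0<Y<L$ on
$(s,t)$. Both velocities are nonnegative on $\mathcal G$. Without
$\mathbf 1_{\mathcal G}$ the integrand is $J$. For any fixed $u_0$, the
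term $d^2/2\Sigma$ in (\ref{pest}) makes the range $u\le u_0$ negligible,
with or without the indicator. It remains to show that for $u\ge u_0$ the
conditional probability of $\mathcal G$ is $1-O(e^{-c/T})$.

\emph{Mean path on the barrier.} For $0\le r\le u$, the covariance of
$Y_{s+r}$ and $Y_t$ is $T[Q(r)Q(u)-Q(u-r)]/\omega_b^2$. Indeed, both
expressions solve the homogeneous barrier equation in $u$, with the same
data at $u=r$. Put
\[
\gamma(r)=\frac{Q(r)Q(u)-Q(u-r)}{Q(u)^2-1}
=e^{-\lambda(u-r)}+O(e^{-\lambda u}).
\]
Gaussian regression and the identity $\mu G(r)=Q(r)-e^{-\mu r}$ give the
conditional mean
\begin{align}
\bar Y_{s+r}&=n(s+r)-n(s)\gamma(u-r)+[L-n(t)]\gamma(r)\nonumber\\
&\qquad+\mu^{-1}D(s)\big[\gamma(u-r)-e^{-\mu r}+\gamma(r)e^{-\mu u}\big]
\nonumber\\
&=n(s+r)-n(s)e^{-\lambda r}+[L-n(t)]e^{-\lambda(u-r)}
+O(\epsilon+e^{-\lambda u}).\label{Ybar}
\end{align}
The error bound holds for the $r$-derivative too. Since
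$\dot n=O(\epsilon)$, up to the same error
\[
\bar Y_{s+r}\ge n(s+r)(1-e^{-\lambda r}),\qquad
L-\bar Y_{s+r}\ge[L-n(s+r)](1-e^{-\lambda(u-r)}).
\]
Thus, for large $u_0$ and small $\epsilon$, the mean keeps a fixed distance
from $0$ and $L$ when $1\le r\le u-1$. On the two end intervals its
velocity exceeds a fixed positive number. In particular
$v_1=\lambda bg(s)+O(\epsilon+e^{-\lambda u})$.

\emph{Mean path in the well.} The process $Z-m$ is invariant under time
reversal, and $Y$ depends on its past only through $\dot Z_s$. So the
conditional mean of $(Z-m)_{s-r}$ is the free damped oscillation in $r$
with initial data $(-m(s),\dot m(s)-v_1)$. This oscillation decays
exponentially, while $|g(s)-g(s-r)|\le\epsilon r$. Hence, again together
with the derivative,
\begin{equation}\label{Zbar}
\bar Z_{s-r}=g(s-r)\,x_\downarrow(r)+O(\epsilon+e^{-\lambda u}).
\end{equation}
By the assumption on $x_\downarrow$, the mean velocity exceeds a fixed
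positive number during a fixed interval before $s$. At earlier times the
mean keeps a fixed distance below $0$.

\emph{Fluctuations.} Conditioning can only reduce Gaussian variances, so
(G) applies to the fluctuations of $Z$ and $\dot Z$. Given $Y_t$, the
fluctuation of $Y_{s+r}$ equals that of $Y_{s+r}-e^{-\lambda(u-r)}Y_t$. In
this combination the growing exponentials cancel. The coefficient of
$\xi(s+r')$ is
\[
G(r-r')\mathbf 1\{r'<r\}-e^{-\lambda(u-r)}G(u-r')=O(e^{-\lambda|r-r'|}),
\]
its $r$-derivative obeys the same bound, and the coefficient of $\dot Z_s$
is its value at $r'=0$. The combination also solves the barrier equation,
which bounds its velocity increments. So (G) applies to the fluctuations of
$Y$ and $\dot Y$, uniformly in $u$.

With conditional probability $1-O(\ell e^{-c/T})$, all these fluctuations
are therefore below a chosen small constant. Then $e$ and $\dot e$ are
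small too, because by (\ref{Zbar}) both $(x,\dot x)$ and $(Z,\dot Z)$ are
close to $(-ag(\sigma),0)$ at time $\sigma$. The margins found above, with
the fixed values $Z_s=Y_s=0$ and $Y_t=L$, now imply $\mathcal G$. By the
Cauchy--Schwarz inequality and (\ref{pest}), dropping
$\mathbf 1_{\mathcal G}$ from (\ref{rice}) makes a negligible change. This
proves (\ref{single}).

\medskip\noindent{\bf (v) Summation over time.}
Put $\Pi_j=P(\tau>j)$. By (\ref{return}) and (\ref{ascent}),
$P(\mathcal A)=\Pi_j+O(e^{-c/T})$. By (\ref{pest}),
\begin{equation}\label{habs}
\int_j^{j+1}|h|\,dt\le CT^{-1}\exp[-(g_*^2\Delta V-C\epsilon)/T].
\end{equation}
Apply steps (iii) and (iv) at the stopping time $\sigma$ of step (ii). For
$I\subset(j,j+1]$ this gives
\begin{equation}\label{local}
\Big|P(\tau\in I)-\Pi_j\int_Ih\,dt\Big|\le
\varepsilon_j\equiv e^{-c/T}\int_{W_j}k\,ds .
\end{equation}
Here (\ref{kest}) was used, with $\epsilon$ small, to express a negligible
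quantity through $k$. Taking $I=\{h<0\}$ in (\ref{single}) shows also that
the negative part of $h$ contributes at most $\varepsilon_j$ to
$h_j=\int_j^{j+1}h\,dt$.

By (\ref{pest}), $|J|\le e^{-c/T}e^{-\lambda u}$. The definitions
(\ref{hk}) then give $\int_0^th=\Lambda(t)+O(e^{-c/T})$ uniformly in $t$,
and $|h_j|=O(e^{-c/T})$. Let $N$ be the first integer with
$\Lambda(N)\ge\Delta V/T$. For sums over $2\ell\le j<N$ we obtain
\[
\sum\varepsilon_j\le C\ell T^{-1}e^{-c/T},\qquad
\sum\int_j^{j+1}|h|\,dt\le C/T,\qquad\sum h_j^2\le CT^{-1}e^{-c/T}.
\]
Now (\ref{local}) gives $\Pi_{j+1}=(1-h_j)\Pi_j+O(\varepsilon_j)$, with
$h_j\ge-\varepsilon_j$ and $\Pi_{2\ell}=1-O(e^{-c_1/T})$. Iteration yields
$\Pi_j=e^{-\Lambda(j)}+O(e^{-c/T})$ for $j\le N$, with a smaller $c$. By
monotonicity this proves the second bound in (\ref{main}).

Summing (\ref{local}) proves the first bound for $I\subset(2\ell,N]$. On
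$[0,2\ell]$ both terms are exponentially small. Beyond $N$ the probability
$\Pi_N$ is exponentially small, while (\ref{habs}) and (\ref{kest}) give
\[
\int_N^\infty|h|e^{-\Lambda}dt\le C\ell T^{-1}e^{C\epsilon/T}
\int_{N-2\ell}^\infty ke^{-\Lambda}dt
\le C\ell T^{-1}e^{(C\epsilon-\Delta V)/T}.
\]
The theorem is proved.

\section{Stochastic Resonance in Nuclear Fission}

We apply the theorem to $f=-A\cos(\omega t+\phi)$ with $\omega\to0$. Let
$T_1=\Delta V/\ln(\pi\nu/\omega)$ be the temperature at which (\ref{match})
holds, and put
\[
y=r_k/\omega,\qquad q=A(a+b)/T .
\]
The rate (\ref{frozen}) becomes
\begin{equation}\label{k0}
k_0=r_k\exp\Big[-q\cos(\omega t+\phi)
-\frac{qA}{2F}\cos^2(\omega t+\phi)\Big].
\end{equation}

Consider the first peak. As in \cite{1}, let the barrier be lowest at half
a period, so $\phi=0$. We take for $P_1$ the probability of
$\pi/2<\omega\tau\le3\pi/2$. Suppose $A(a+b)/T_1\to q_1\ge0$, and put
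\[
M_\pm=\frac2\pi\int_0^{\pi/2}e^{\pm q_1\cos\vartheta}d\vartheta .
\]
\emph{For sufficiently small $T_0$, every maximizer of $P_1$ on $(0,T_0]$
satisfies}
\begin{equation}\label{P1max}
\frac{\pi r_k}{\omega}\longrightarrow
\frac1{M_+}\ln\Big(1+\frac{2M_+}{M_-}\Big).
\end{equation}

To prove this, note that $T/T_1\to1$ when $y$ stays in a compact subset of
$(0,\infty)$. There (\ref{main}) and (\ref{k0}) give, uniformly,
\[
P_1\longrightarrow e^{-\pi yM_-/2}\big(1-e^{-\pi yM_+}\big).
\]
This function has its only maximum at (\ref{P1max}), with height at least
$2/3^{3/2}$. At all temperatures up to $T_0$,
\[
P_1\le\min\{\Lambda(3\pi/2\omega),\,e^{-\Lambda(\pi/2\omega)}\}
+2e^{-c/T_0}.
\]
By (\ref{kest}), $\Lambda$ increases with $T$ up to a factor $1+O(\omega)$.
So very small and very large $y$ cannot compete, and (\ref{P1max}) follows.

The parameters of \cite{1}, $A=1$ and $T=3$ MeV, correspond to
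$q_1\approx0.27$. The right side of (\ref{P1max}) is then about $1.12$,
close to (\ref{match}). It tends to zero as $q_1\to\infty$, so
(\ref{match}) fails for deep modulation. For $A=0$ it equals
$\ln3\approx1.10$. The objection of \cite{4} therefore applies to the
fission model: the maximum is present, at almost the same place, with no
force at all.

A measure free of this defect is the Hellinger distance from the law $P$ of
$\tau$ to the nearest exponential law,
\begin{equation}
\mathcal D^2=\inf_{r>0}\int\big(\sqrt{dP}-\sqrt{re^{-rt}dt}\big)^2 .
\end{equation}
It involves neither a time window nor prior knowledge of $r_k$. Of the
order of $\mathcal D^{-2}$ fission events are needed to tell the RTD from
the best exponential fit.

Put $\mathcal L=\ln(\nu/\omega)$ and take a weak force,
$A=F\mathcal L^{-\varkappa}$ with fixed $\varkappa>2$. Let $T/T_1$ range
over any fixed compact interval in $(0,\infty)$ with $1$ in its interior.
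\emph{Uniformly on this range, for $\phi=0$,}
\begin{equation}\label{D1}
\mathcal D^2=\frac{q^2}{4}[\Psi_1(y)+O(q)],\qquad
\Psi_1=\frac{5y^2+2}{(y^2+4)(y^2+1)^2},
\end{equation}
\emph{and for a uniformly distributed, unrecorded phase,}
\begin{equation}\label{D2}
\mathcal D^2=\frac{q^4}{16}[\Psi_2(y)+O(q)],\qquad
\Psi_2=\frac{y^2(y^4+2)}{(y^2+4)(y^2+1)^2}.
\end{equation}

These effects are of high order in $T$, so leading-order asymptotics would
not control them. By (\ref{main}) and case (iii) of Section 2, however, we
may replace the RTD by $k_0\exp(-\int_0^tk_0)$. This changes $\mathcal D$
by $O(\omega^c)$, which is less than any power of $q$.

Write $k_0=\bar r(1+\varrho)$, where $\varrho$ has zero mean over a period.
Then $\bar r=r_k[1+O(q^2)]$ and $\varrho=-q\cos(\omega t+\phi)+O(q^2)$.
With $\mathcal B=\bar r\int_0^t\varrho$, the density is
$\bar re^{-\bar rt}$ times
\[
(1+\varrho)e^{-\mathcal B}=1+(\varrho-\mathcal B)
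+(\tfrac12\mathcal B^2-\varrho\mathcal B)
+O\big(q^3(1+\bar rt)^3e^{Cq\bar rt}\big).
\]
Averaging over $\phi$ removes the first bracket exactly. To leading order
it turns the second into $\frac12q^2[y^2(1-\cos\omega t)-y\sin\omega t]$.
In both cases the factor thus has the form
\[
1+q^i\Big(\psi-\bar r\int_0^t\psi\Big)+O(q^{i+1}).
\]
Here $i=1$ and $\psi=-\cos\omega t$ for $\phi=0$, while $i=2$ and
$\psi=-\frac12y\sin\omega t$ for a random phase. The bracket is $O(1)$ and
the remainder is $O(q^{i+1})$ in $L^4(\bar re^{-\bar rt}dt)$, uniformly in
$y$. A change of $\bar r$ by a relative amount $O(q^i)$ has the same form,
with constant $\psi$.

Integration by parts shows that the map
$\psi\mapsto\psi-\bar r\int_0^t\psi$ preserves the norm of
$L^2(\bar re^{-\bar rt}dt)$; this is an identity of Efron and Johnstone
\cite{24}. Expand the square roots, using
$|\sqrt{1+z}-1-z/2|\le z^2/2$, and minimize over the constant. The result
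is
\[
\mathcal D=\tfrac12q^i\sqrt{{\rm Var}\,\psi}+O(q^{i+1}).
\]
Under the exponential law of rate $r_k$,
\[
\langle\cos\omega t\rangle=\frac{y^2}{y^2+1},\qquad
\langle\sin\omega t\rangle=\frac{y}{y^2+1},\qquad
\langle\sin^2\omega t\rangle=\frac{2}{y^2+4},
\]
and (\ref{D1}) and (\ref{D2}) follow.

The two cases behave differently. One has $\Psi_1(0)=1/2$ and
$\Psi_1\le0.51$ everywhere. For $\phi=0$, cooling from $T_1$ to $T_1/2$
therefore multiplies $\mathcal D^2$ by almost four. Per recorded event, the
matching temperature is not optimal.

For a random phase, $\Psi_2$ vanishes as $y\to0$, and the signal is hidden
at low temperature. At high temperature it is reduced by the factor
$q^4\propto T^{-4}$. Noise of intermediate strength makes it most visible,
which is the defining property of SR. \emph{Every maximizer of $\mathcal D$
satisfies}
\begin{equation}\label{res}
r_k=\omega\sqrt{3\Delta V/T}\;[1+o(1)].
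\end{equation}

To see this, use $\Delta V/T=\mathcal L-\ln y$ and $q=o(1/\mathcal L)$ to
rewrite (\ref{D2}) as
\[
\mathcal R\equiv\mathcal L^{4\varkappa-4}\mathcal D^2
=\Big(1-\frac{\ln y}{\mathcal L}\Big)^4[\Psi_2(y)+o(1/\mathcal L)].
\]
Here $\Psi_2<1$, and $\Psi_2=1-6y^{-2}+O(y^{-4})$ for large $y$. At
$y^2=3\mathcal L$ we have $\mathcal R=1-O(\ln\mathcal L/\mathcal L)$. On
any bounded range of $y$, $\mathcal R$ eventually stays below a constant
less than one. At a maximizer, therefore, $y\to\infty$, and both
$\ln y/\mathcal L$ and $y^{-2}$ are $O(\ln\mathcal L/\mathcal L)$. Putting
$y^2=3\mathcal Lz$ gives
\[
\mathcal L\ln\mathcal R=-2\ln(3\mathcal L)-2(\ln z+1/z)+o(1).
\]
The function $\ln z+1/z$ has its only minimum at $z=1$. Hence $z\to1$,
which is (\ref{res}).

We close with the scope of these results. The constants $\epsilon,c,T_0$
have not been computed, so the theorem gives no numerical error bar at the
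value $\Delta V/T\approx2.7$ simulated in \cite{1}. It does not cover very
weak friction, other potential shapes, cooling by particle emission, or
forces that are both strong and near the well frequency. Of the two sources
of modulation suggested in \cite{1}, tidal forces in a dinuclear system
would presumably have a phase tied to the formation of the nucleus, as in
(\ref{D1}). An external alternating field has no such phase relation, and
the resonance (\ref{res}) belongs to that case.

\begin{thebibliography}{99}
\bibitem{1} V.P.~Berezovoj, Yu.L.~Bolotin, O.P.~Dzyubak, V.V.~Yanovsky,
A.V.~Zhiglo, arXiv:nlin/0101041.
\bibitem{2} L.~Gammaitoni, P.~H\"anggi, P.~Jung, F.~Marchesoni, Rev. Mod.
Phys. {\bf 70}, 223 (1998).
\bibitem{3} L.~Gammaitoni, F.~Marchesoni, S.~Santucci, Phys. Rev. Lett.
{\bf 74}, 1052 (1995).
\bibitem{4} M.H.~Choi, R.F.~Fox, P.~Jung, Phys. Rev. E {\bf 57}, 6335
(1998).
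\bibitem{5} F.~Marchesoni, L.~Gammaitoni, F.~Apostolico, S.~Santucci, Phys.
Rev. E {\bf 62}, 146 (2000).
\bibitem{6} V.M.~Kolomietz, S.V.~Radionov, arXiv:2111.02487.
\bibitem{7} P.~Addesso, G.~Filatrella, V.~Pierro, arXiv:1112.0435;
P.~Addesso, V.~Pierro, G.~Filatrella, arXiv:1505.07646.
\bibitem{8} V.N.~Smelyanskiy, M.I.~Dykman, H.~Rabitz, B.E.~Vugmeister,
Phys. Rev. Lett. {\bf 79}, 3113 (1997).
\bibitem{9} V.N.~Smelyanskiy, M.I.~Dykman, B.~Golding, Phys. Rev. Lett.
{\bf 82}, 3193 (1999).
\bibitem{10} P.~Talkner, New J. Phys. {\bf 1}, 4 (1999); M.~Schindler,
P.~Talkner, P.~H\"anggi, arXiv:physics/0601045.
\bibitem{11} J.~Lehmann, P.~Reimann, P.~H\"anggi, Phys. Rev. Lett.
{\bf 84}, 1639 (2000); R.S.~Maier, D.L.~Stein, Phys. Rev. Lett. {\bf 86},
3942 (2001).
\bibitem{12} M.I.~Dykman, D.~Ryvkine, Phys. Rev. Lett. {\bf 94}, 070602
(2005).
\bibitem{13} N.~Berglund, B.~Gentz, Europhys. Lett. {\bf 70}, 1 (2005);
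SIAM J. Math. Anal. {\bf 46}, 310 (2014).
\bibitem{14} S.~Herrmann, P.~Imkeller, Ann. Appl. Probab. {\bf 15}, 39
(2005).
\bibitem{15} S.~Lee, M.~Ramil, I.~Seo, {\it Eyring--Kramers law for the
underdamped Langevin process}, preprint (2025).
\bibitem{16} B.~Nectoux, arXiv:2612.22087.
\bibitem{17} J.~Lehmann, P.~Reimann, P.~H\"anggi, Phys. Status Solidi B
{\bf 237}, 53 (2003).
\bibitem{18} H.A.~Kramers, Physica {\bf 7}, 284 (1940).
\bibitem{19} D.~Chandler, J. Chem. Phys. {\bf 68}, 2959 (1978); R.F.~Grote,
J.T.~Hynes, J. Chem. Phys. {\bf 73}, 2715 (1980).
\bibitem{20} J.-M.~Aza\"{\i}s, M.~Wschebor, {\it Level Sets and Extrema of
Random Processes and Fields} (Wiley, 2009), Chs.~2, 3 and 6.
\bibitem{21} I.~Rychlik, Statist. Probab. Lett. {\bf 5}, 425 (1987).
\bibitem{22} M.I.~Freidlin, A.D.~Wentzell, {\it Random Perturbations of
Dynamical Systems}, 3rd ed. (Springer, 2012), Chs.~3 and 4.
\bibitem{23} T.W.~Anderson, Proc. Amer. Math. Soc. {\bf 6}, 170 (1955).
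\bibitem{24} B.~Efron, I.M.~Johnstone, Ann. Statist. {\bf 18}, 38 (1990).
\end{thebibliography}
\end{document}
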